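\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\pf}{\noindent\textbf{Proof.\ \ }}
\newcommand{\eop}{\quad$\blacksquare$\medskip}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\va}{v^{\rm app}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf Lyapunov instability of the vacuum in scalar field theories with ghosts}
\author{Claude}
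\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the vacuum of relativistic scalar field theories in which some fields, called ghosts, have negative kinetic energy. We work on a torus of dimension at least three and assume that no mass is an integer multiple of another. We prove that if the potential couples a ghost to an ordinary field at order three or four then, whatever the self-interactions, there are smooth solutions whose energy norm starts arbitrarily small and becomes arbitrarily large. For two fields the coupling may have any finite order. Under the same assumption on the masses it follows that a renormalizable scalar theory on the three-torus has a stable vacuum exactly when its ghosts decouple, and that every nonzero analytic interaction destabilizes the Pais--Uhlenbeck field.
\end{abstract}

\section{Introduction}

An equilibrium at which a conserved energy has a nondegenerate extremum is stable. What happens at a saddle is an old question, and Cherry's example~\cite{cherry} shows that linear stability does not decide it. Saddles are unavoidable in theories with higher time derivatives: by a theorem of Ostrogradsky~\cite{ostro} their energy is unbounded in both directions, and in models such as that of Pais and Uhlenbeck~\cite{pu} they contain degrees of freedom with negative kinetic energy, or \emph{ghosts}. It is widely held that a field theory in which a ghost interacts must be unstable, and this belief is used to rule out many theories~\cite{woodard}. Ostrogradsky's theorem, however, says nothing about the dynamics.

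In mechanics the belief is false. Smilga~\cite{smilga} drew attention to benign ghosts, and Deffayet, Held, Mukohyama, and Vikman~\cite{dmv,dhmv1} found interacting models in which a second integral bounds every trajectory. For massive fields on $\R^3$ it is also false for small localized perturbations, because, as Held~\cite{held} points out, the theorems of Klainerman~\cite{klainerman} and Shatah~\cite{shatah} do not depend on the signs of the kinetic terms. The case that remains is that of fields which cannot disperse, for instance because they are spatially periodic. There the evidence is heuristic or numerical and points both ways. Gross {\it et al.}~\cite{gross} predict a slow runaway by a statistical argument. The simulations on a circle in~\cite{dhmv2} find very long lifetimes for small data, and no instability at all for fields built on some of the stable mechanical models; see also~\cite{wysong}. The authors of~\cite{dhmv2} pose as an open question whether self-interactions can quench the instability. We know of no earlier theorem that decides the stability of the periodic vacuum, even for the interaction $u_1^2u_2^2$ with generic masses.

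Our main result, Theorem~\ref{main}, settles this question for potential interactions in three or more space dimensions, when no mass is an integer multiple of another. It covers any number of fields if ghosts and ordinary fields are coupled by a cubic or quartic term, and any coupling of finite order if there are two fields. In all these cases the vacuum is unstable in the energy norm, regardless of the size of the masses and of the self-interactions. Corollary~\ref{iff} draws the conclusion that, in a renormalizable theory with such masses, the energy criterion is necessary as well as sufficient for stability.

The proof starts from a \emph{pump} made of two small plane waves that travel in opposite directions. Their beat has a spacelike wave vector, so it can create pairs consisting of an ordinary wave and a ghost wave of arbitrarily high frequency. This is a classical counterpart of the pair creation responsible for the decay of the quantum vacuum~\cite{cjm}, and at the linear level it is a collision of modes of opposite Krein signature, as in~\cite{ms}. The difficulty is nonlinear. A growing pair shifts the frequencies of the pump and drives itself out of resonance while its energy is still small. We therefore use two pairs whose reactions on the pump cancel, and show that the feedback which could upset this balance vanishes to leading order.

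Section~\ref{s2} constructs the pump by a finite order normal form of the kind familiar from~\cite{bambusi}. Section~\ref{s3} constructs the growing waves by resonant geometric optics~\cite{rauch}. Section~\ref{s4} proves the theorem and Section~\ref{s5} applies it to some models from the literature. We first fix the terminology.

\smallskip\noindent{\bf Scalar fields with ghosts.}
Let $\T=\R/2\pi\Z$. We consider fields $u=(u_1,\ldots,u_n)$ on $\R\times\T^d$ with Lagrangian density
\[
\frac12\sum_{c=1}^n\eta_c\left(|\partial_tu_c|^2-|\nabla u_c|^2-m_c^2u_c^2\right)-W(u),
\]
where $\eta_c=\pm1$, $m_c>0$, and $W\in C^\infty(\R^n)$ is $O(|u|^3)$ at the origin. The field $u_c$ is {\bfi ordinary} if $\eta_c=1$ and a {\bfi ghost} if $\eta_c=-1$. With $\eta={\rm diag}(\eta_c)$, $\mathsf m={\rm diag}(m_c^2)$, and $\Box=\partial_t^2-\Delta$, the equations of motion are
\begin{equation}\label{eq}
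\Box u+\mathsf mu+G(u)=0,\qquad G:=\eta\nabla W.
\end{equation}
Smooth data give a unique smooth solution, which can be continued as long as $u$ remains bounded~\cite{sogge}. A monomial is {\bfi mixed} if it contains an ordinary field and a ghost. The {\bfi order of the coupling} $r\in\{3,4,\ldots,\infty\}$ is the least degree of a mixed monomial in the Taylor series of $W$ at $0$. Throughout we assume that
\begin{equation}\label{mass}
m_c/m_{c'}\notin\Z\quad\text{whenever }c\ne c'.
\end{equation}
This is the nonresonance condition of Lyapunov's center theorem. It implies that the masses are distinct.

\smallskip\noindent{\bf Stability.}
The {\bfi energy norm} is $\|u(t)\|_E:=\|(u,\partial_tu)(t)\|_{H^1\times L^2}$. The vacuum $u=0$ is {\bfi stable} if for every $R>0$ there is a $\delta>0$ such that smooth solutions with $\|u(0)\|_E\le\delta$ satisfy $\|u(t)\|_E<R$ for as long as they exist.

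\smallskip\noindent{\bf Notation.}
Integrals over tori are normalized to be averages, and $\e_c$ is the standard basis of $\R^n$. For $j\in\Z^2$ we put $|j|=|j_1|+|j_2|$. For a vector $p=(\omega,\ell)\in\R^2$ we put $p^2=\omega^2-\ell^2$. Assuming $r<\infty$, we fix
\[
\rho:=\max(r-2,2),\qquad N:=1000\rho.
\]

\section{Two small plane waves}\label{s2}

In this section the fields depend on one space variable $x$. We fix two indices $c_1,c_2$, possibly equal, which will be specified in Lemma~\ref{coupling}.

\subsection{Nonresonant wave numbers}

Choose distinct primes $l_1,l_2>r$ such that $l_km_c/m_{c_k}\notin\Z$ for $k=1,2$ and $c\neq c_k$. By~\eqref{mass}, any two large primes will do. For a large integer $L$ let $q=(q_1,q_2):=(Ll_1,-Ll_2)$.

A {\bfi mode} is a pair $\alpha=(c,\ell)$ with $\ell\in L\Z$. Its frequency is $\omega_\alpha=(\ell^2+m_c^2)^{1/2}$, and we write $p_\alpha=(\omega_\alpha,\ell)$. The two modes $(c_k,q_k)$ are the {\bfi pump modes} and all the others are {\bfi normal}. The vectors $p_k=(\Omega_k^0,q_k)$ of the pump modes are linearly independent. We write $j\cdot p=j_1p_1+j_2p_2$.

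\begin{lemma}\label{nonres}
For every sufficiently large $L$ the following hold.
\begin{description}
\item[(i)] If $|j|\le N$ and $(j\cdot p)^2=m_{c}^2$, then $j\cdot p=\pm p_k$ and $c=c_k$ for some $k$.
\item[(ii)] If $\alpha=(c,\ell)$ is normal and $0<|j|\le N$, then $|(p_\alpha+j\cdot p)^2-m_{c'}^2|\gtrsim1+|\ell|$ for all $c'$, uniformly in $\alpha$.
\end{description}
\end{lemma}

\pf We first treat large $\ell$, with constants independent of $L$. If $\ell\ge L$ then
\[
(p_\alpha+j\cdot p)^2-m_{c'}^2=2\ell\,j\cdot(\Omega^0-q)+(j\cdot p)^2+O(1).
\]
If $j_2\ne0$ then $|j\cdot(\Omega^0-q)|\ge L$ and $(j\cdot p)^2=O(L^2)$. If $j_2=0$ then $|j\cdot(\Omega^0-q)|\gtrsim1/L$ and $(j\cdot p)^2=O(1)$. Negative $\ell$ is symmetric. Hence {\bf (ii)} holds for $|\ell|\ge l_*L$, with $l_*>\max l_k$ independent of $L$.

It remains to examine the relations
\begin{equation}\label{rel}
p_\alpha+j\cdot p=\pm p_{\alpha'},\qquad |\ell|<l_*L,\quad|j|\le N+1.
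\end{equation}
When wave numbers are measured in units of $L$ there are finitely many of them. Each one is an algebraic equation in $L$, so it either fails for large $L$ or holds identically. We claim that in the second case either $j=0$ or both $\alpha$ and $\alpha'$ are pump modes. This gives {\bf (ii)}, and it gives {\bf (i)} on taking $p_\alpha=p_1$.

Give the mode $(c,Ll)$ the label $\gamma=m_c/|l|\in(0,\infty]$. Its frequency is $|l|(L^2+\gamma^2)^{1/2}$, or a constant if $l=0$. Frequencies with different labels are linearly independent functions of $L$, as one sees from their branch points. By the choice of the primes, the two pump modes have different labels, and the only modes with the label of $(c_k,q_k)$ are $(c_k,\pm q_k)$.

If $\alpha$ or $\alpha'$ has a label different from those of the pump, their frequencies must cancel each other in~\eqref{rel}, and then $j=0$. Otherwise $\alpha=(c_k,\iota q_k)$ and $\alpha'=(c_{k'},\iota'q_{k'})$ with $\iota,\iota'=\pm1$. The frequency component of~\eqref{rel} then forces $p_k+j\cdot p=\pm p_{k'}$, and subtracting gives $(\iota-1)q_k=\pm(\iota'-1)q_{k'}$. Since $|q_1|\ne|q_2|$, either $\iota=\iota'=1$, or else $k=k'$, the sign is $+$, and $j=0$.\eop

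\subsection{Normal coordinates}

We use polynomials in $(Z,\bar Z)$, where $Z_k=|Z_k|e^{i\theta_k}$ for $k=1,2$, and we put $I=(|Z_1|^2,|Z_2|^2)$. A monomial proportional to $e^{ij\cdot\theta}$ is said to have {\bfi harmonic} $j$. If $Z_k=z_ke^{i(q_kx-\Omega_kt)}$, then $\Box$ acts on the amplitude $\B$ of $e^{i(\ell x-\Lambda t)}\B(Z)$ as
\[
\Box_{\Lambda,\ell}:=(\Omega\cdot\partial_\theta+i\Lambda)^2-(q\cdot\partial_\theta+i\ell)^2.
\]

\begin{lemma}\label{lind}
There are polynomials of degree at most $N$, with real coefficients, as follows.
\begin{description}
\item[(i)] $\Omega(I)=\Omega^0+O(I)$ and a real valued $\U(Z)=\Re(Z_1\e_{c_1}+Z_2\e_{c_2})+O(|Z|^2)$ satisfy
\[
(\Box_{0,0}+\mathsf m)\U+G(\U)=O(|Z|^{N+1}).
\]
\item[(ii)] Let $M(Z)$ be the Taylor polynomial of degree $N$ of $\mathsf m+G'(\U(Z))$. For each normal mode $\alpha=(c,\ell)$ there are $\Lambda_\alpha(I)=\omega_\alpha+O(I)$ and $\B_\alpha(Z)=\e_c+O(Z)$ such that $(\Box_{\Lambda_\alpha,\ell}+M)\B_\alpha$ has no terms of degree $\le N$. The coefficients of this polynomial, of $\B_\alpha$, and of $\Lambda_\alpha-\omega_\alpha$ are bounded uniformly in $\alpha$.
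\end{description}
\end{lemma}

\pf We solve degree by degree; all the equations have real coefficients. In {\bf (i)}, the coefficient in $\U_c$ of a monomial of harmonic $j$ enters multiplied by $m_c^2-(j\cdot p)^2$. By Lemma~\ref{nonres} this vanishes only for the monomials $Z_kI^{\bf h}\e_{c_k}$ and their conjugates. For those we solve instead for the coefficient of $I^{\bf h}$ in $\Omega_k$, which enters multiplied by $-\Omega_k^0$.

In {\bf (ii)} the divisor for the component $c'$ is $m_{c'}^2-(p_\alpha+j\cdot p)^2$. It has size at least a multiple of $1+|\ell|$ if $j\neq0$, and equals $m_{c'}^2-m_c^2$ if $j=0$. For $j=0$ and $c'=c$ we solve instead for a coefficient of $\Lambda_\alpha$, which enters multiplied by $-2\omega_\alpha$.

Suppose inductively that the coefficients of $\Lambda_\alpha-\omega_\alpha$ and those of $\B_\alpha$ with $j\ne0$ are $O((1+|\ell|)^{-1})$, and that the other coefficients of $\B_\alpha$ are $O(1)$. The polynomial $(\Lambda_\alpha+j\cdot\Omega)^2-(\omega_\alpha+j\cdot\Omega^0)^2$ then has coefficients $O(1+|\ell|)$ if $j\ne0$ and $O(1)$ if $j=0$. So all the known terms at the next degree are $O(1)$, which continues the induction and also bounds the final remainder.\eop

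Let $X$ be the space of $2\pi/L$-periodic pairs in $H^1\times L^2$. For $z\in\mathbb C^2$ and a complex sequence $\zeta=(\zeta_\alpha)$, indexed by the normal modes and with norm $\|\zeta\|^2=\sum\omega_\alpha^2|\zeta_\alpha|^2$, define
\[
\Xi(z,\zeta):=(\U,-\Omega\cdot\partial_\theta\U)+\Re\sum_\alpha\zeta_\alpha e^{i\ell x}\big(\B_\alpha,-(\Omega\cdot\partial_\theta+i\Lambda_\alpha)\B_\alpha\big)\in X,
\]
evaluated at $Z_k=z_ke^{iq_kx}$. Each monomial shifts the wave number by $j\cdot q$ and has uniformly bounded coefficients, so $\Xi$ is smooth. Its derivative at $0$ is the usual Fourier isomorphism, so $\Xi$ is a chart near $0$. Translation of $x$ by $h$ corresponds to $z_k\mapsto e^{iq_kh}z_k$, $\zeta_\alpha\mapsto e^{i\ell h}\zeta_\alpha$. Finally, let
\[
Y(z,\zeta):=\big(-i\Omega_k(I)z_k,\,-i\Lambda_\alpha(I)\zeta_\alpha\big).
\]

\begin{proposition}\label{chart}
Let $U$ be a smooth solution of $\Box U+\mathsf mU+G(U)=f$ such that $(U,\partial_tU)=\Xi(z,\zeta)$ stays near $0$. Then
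\begin{equation}\label{zeq}
(\dot z,\dot\zeta)=Y(z,\zeta)+D\Xi(z,\zeta)^{-1}(0,f+\mathcal R),\qquad\|\mathcal R\|_{L^2}\lesssim|z|^{N+1}+\|\zeta\|^2,
\end{equation}
and
\begin{equation}\label{Ieq}
|I(t)-I(0)|\lesssim\Big|\int_0^t\!\!\int\eta f\cdot\partial_{t,x}U\,dx\,dt'\Big|+\sup_{[0,t]}\big(|z|^{N+1}+\|\zeta\|^2\big).
\end{equation}
\end{proposition}

\pf On the normal modes, $\Xi(z,\cdot)$ is affine and $O(z)$-close to an isomorphism in $H^2\times H^1$ too. Hence $\zeta$ has the extra derivative needed for $Y$ to be defined.

Subtract $D\Xi\,Y$ from the unforced vector field evaluated at $\Xi(z,\zeta)$. The first component vanishes by the definition of $\Xi$. By Lemma~\ref{lind} and Taylor's formula, the second is
\[
\mathcal R=\mathcal R_0(z)+\mathcal R_1(z)\zeta+O(\|\zeta\|^2),\qquad\mathcal R_0,\mathcal R_1=O(|z|^{N+1}).
\]
This proves~\eqref{zeq}.

Let $\mathcal I:X\to\R^2$ consist of the energy and the momentum. They are conserved when $f=0$, so $Y(\mathcal I\circ\Xi)$ has no Taylor terms of degree $\le N$ in $z$ and $\le1$ in $\zeta$. By translation invariance, the terms of $\mathcal I\circ\Xi$ of these degrees are of two kinds: those of harmonic $j$ with $j\cdot q=0$, and those of harmonic $j$ multiplied by $\bar\zeta_\alpha$ with $j\cdot q=\ell$, together with their conjugates. The field $Y$ multiplies them by $-ij\cdot\Omega(I)$ and by $-i(j\cdot\Omega(I)-\Lambda_\alpha(I))$, respectively. At $I=0$ the first factor vanishes only for $j=0$, and the second never vanishes, by Lemma~\ref{nonres}{\bf (i)}. Therefore
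\[
\mathcal I\circ\Xi=\mathcal I_0(I)+O(|z|^{N+1}+\|\zeta\|^2),\qquad\mathcal I_0(I)=\frac12\sum_k\eta_{c_k}\Omega_k^0I_k\,p_k+O(I^2),
\]
with $\mathcal I_0$ a polynomial. It is invertible near $0$. Since $\frac d{dt}\mathcal I=\int\eta f\cdot(\partial_tU,-\partial_xU)\,dx$, we obtain~\eqref{Ieq}.\eop

\section{The linearized equation at high frequency}\label{s3}

From now on we assume that $r\le4$, or that $n=2$ and $r<\infty$. We give the pump a small amplitude $\epsilon$ and put
\[
g:=\epsilon^\rho,\qquad\Omega^\epsilon:=\Omega(\epsilon^2,\epsilon^2).
\]
Setting $Z_k=\epsilon e^{i\theta_k}$, we regard $\U$ and $M$ as functions of $\theta\in\T^2$. The matrix $\eta M$ is symmetric, $M$ is real and even, and its Fourier coefficients satisfy $\hat M(j)=O(\epsilon^{|j|})$. We fix $0<\delta<R$. Implicit constants may depend on everything except $\epsilon$, which will tend to zero.

\subsection{The resonant harmonic}

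\begin{lemma}\label{coupling}
There are an ordinary field $a$, a ghost $b$, indices $c_1,c_2$, a primitive vector $J\in\Z^2$ with $J_1>0>J_2$, and an integer $s_0\ge1$ with $s_0|J|\le\rho$, such that for all large $L$:
\begin{description}
\item[(i)] $\Gamma:=\hat M_{ab}(s_0J)$ satisfies $|\Gamma|\asymp g$;
\item[(ii)] $\hat M(sJ)=O(g)$ for $s\ne0$, and the off-diagonal entries of $\hat M(0)$ are $O(g)$;
\item[(iii)] if $\eta_c\ne\eta_{c'}$, then $M_{cc'}$ is a combination of $\epsilon\cos\theta_1$ and $\epsilon\cos\theta_2$ plus $O(g)$.
\end{description}
\end{lemma}

\pf Property {\bf (iii)} holds for any choice, by the definition of $r$.

Suppose that $r\le4$. Take $J=(1,-1)$ and $s_0=1$. Since $g=\epsilon^2$, {\bf (ii)} is automatic. Denote the derivatives of $W$ at $0$ by subscripts and let $\mu_0=-(p_1-p_2)^2$, which tends to infinity with $L$. Computing $\U$ to second order gives
\[
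\hat M_{ab}(J)=\frac{\epsilon^2}4\Big(W_{abc_1c_2}-\sum_c\frac{\eta_cW_{abc}W_{cc_1c_2}}{m_c^2+\mu_0}\Big)+O(\epsilon^3).
\]
If $r=4$ the sum vanishes, and we choose the indices so that $W_{abc_1c_2}\ne0$. If $r=3$ we choose $a,b$ so that some $W_{abc}$ is nonzero, and take $(c_1,c_2)=(a,b)$. As the masses are distinct, the bracket is then a nonzero rational function of $\mu_0$, and it does not vanish for large $L$.

Suppose now that $n=2$ and $r\ge5$. Let $F$ be the lowest order part of $\partial_a\partial_bW$, a nonzero form of degree $\rho$. The off-diagonal entries of $M$ are $O(g)$.

If $F$ contains $u_a^hu_b^{h'}$ with $h,h'\ge1$, take $(c_1,c_2)=(a,b)$ and $s_0J=(h,-h')$. No other monomial of $F$ contributes to this harmonic at order $\epsilon^\rho$, so {\bf (i)} holds. The mixed terms of $G$ have degree at least $\rho+1$. Thus, up to $O(g)$, the functions $\U_a,M_{aa}$ depend only on $\theta_1$, and $\U_b,M_{bb}$ only on $\theta_2$. This gives {\bf (ii)}.

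Otherwise $F$ contains $u_c^\rho$ for $c=a$ or $c=b$. Take $c_1=c_2=c$, $J=(\rho-1,-1)$, and $s_0=1$. Then {\bf (i)} holds because $(\cos\theta_1+\cos\theta_2)^\rho$ contains the harmonic $J$, and {\bf (ii)} holds because $|J|=\rho$.\eop

Put $\nu=J\cdot\Omega^\epsilon$, $Q=J\cdot q$, and $\mu=Q^2-\nu^2$. We have $Q=L(J_1l_1+|J_2|l_2)$, while at $\epsilon=0$ the ratio $\nu/L$ tends to $J_1l_1-|J_2|l_2$ as $L\to\infty$. This limit is nonzero because the $l_k$ are distinct primes larger than $|J|$. We fix $L$ so large that Lemmas~\ref{nonres} and~\ref{coupling} hold and that, at $\epsilon=0$,
\begin{equation}\label{Lfix}
0<|\nu|<Q,\qquad\mu>3\max_cm_c^2.
\end{equation}

\subsection{A Hill operator}

On $L^2(\T;\mathbb C^n)$, with variable $\vartheta$ and inner product $\langle\cdot,\cdot\rangle$ linear in the first entry, let $P=-i\partial_\vartheta$ and
\[
\Hh:=\mu(P^2+2\kappa P)+\M(\vartheta),\qquad\M(\vartheta):=\sum_{s\in\Z}\hat M(sJ)e^{is\vartheta}.
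\]
The real number $\kappa$ is defined by
\[
\mu(s_0^2+2\kappa s_0)+\hat M_{aa}(0)=\hat M_{bb}(0)=:\lambda_0.
\]
The function $\M$ is even and the operator $\eta\Hh$ is self-adjoint. Let $\chi_a=e^{is_0\vartheta}\e_a$, $\chi_b=\e_b$, and $\chi^0=\chi_a+i\,{\rm sgn}(\Gamma)\chi_b$.

\begin{proposition}\label{hill}
Let $0\le\tau'\le\tau\lesssim1/g$.
\begin{description}
\item[(i)] $e^{-i\tau\Hh}$ is uniformly bounded on each Sobolev space.
\item[(ii)] $\Hh$ has an eigenvalue $\lambda=\lambda_0+i|\Gamma|+O(g^2)$ with an eigenfunction $\chi$ that equals $\chi^0+O(g)$ in each Sobolev norm and satisfies $|\hat\chi(s)|\lesssim\epsilon^{(|sJ|-\rho)/2}$.
\item[(iii)] The function $B(\tau)=e^{-i\lambda\tau}\chi$ satisfies
\[
\Im\big\langle\eta PB(\tau),\,e^{-i(\tau-\tau')\Hh}PB(\tau')\big\rangle=O(g).
\]
\end{description}
\end{proposition}

\pf Write $\Hh=\Hh_0+\M_1$, where $\Hh_0$ consists of the differential part and the diagonal of $\hat M(0)$. Then $\Hh_0$ is real and diagonal in the basis $e^{is\vartheta}\e_c$, and $\M_1=O(g)$ with all its derivatives. This gives {\bf (i)}.

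At $\epsilon=0$ the eigenvalue of $\Hh_0-\lambda_0$ on $e^{is\vartheta}\e_c$ is
\[
\mu s(s-s_0)+\frac s{s_0}(m_b^2-m_a^2)+m_c^2-m_b^2.
\]
By~\eqref{Lfix}, and because the masses are distinct, it vanishes only on $V_0={\rm span}\{\chi_a,\chi_b\}$. For small $\epsilon$, therefore, $\lambda_0$ is a double eigenvalue of $\Hh_0$ at a uniform distance from the rest of the spectrum.

Let $\Pi_0$ be the projection onto $V_0$. The corresponding Riesz projection $\Pi$ of $\Hh$ is $\Pi_0+O(g)$~\cite{kato}. Put $\mathcal S=\Pi|_{V_0}$. From $\Pi_0(\Hh-\lambda_0)\Pi=\Pi_0\M_1\Pi$ we get, in the basis $\chi_a,\chi_b$,
\begin{equation}\label{twolevel}
\mathcal S^{-1}\Hh\mathcal S=\lambda_0+A+O(g^2),\qquad A=\begin{pmatrix}0&\Gamma\\-\Gamma&0\end{pmatrix}.
\end{equation}
The eigenvalues of $A$ are $\pm i|\Gamma|$, with $|\Gamma|\asymp g$, and $A\chi^0=i|\Gamma|\chi^0$. This yields $\lambda$ and $\chi$, with $\Pi_0\chi=\chi^0+O(g)$. The remaining part $\chi^\perp$ of $\chi$ solves
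\[
\chi^\perp=-(\Hh_0-\lambda)^{-1}(1-\Pi_0)\M_1(\Pi_0\chi+\chi^\perp).
\]
The operator $\M_1$ has norm $O(g)$ on each Sobolev space, and norm $O(\epsilon^{1/2})$ for the norm $\sum_s\epsilon^{-|sJ|/2}|\hat\chi(s)|$. Summing the Neumann series in these norms proves {\bf (ii)}.

By {\bf (i)} and~\eqref{twolevel}, $e^{-i\tau\Hh}=e^{-i\lambda_0\tau}e^{-i\tau A}+O(g)$ on $V_0$. By {\bf (ii)}, $PB(\tau)=s_0e^{-i\lambda_0\tau+|\Gamma|\tau}\chi_a+O(g)$. Since $e^{-i\tau A}\chi_a=\cosh(\Gamma\tau)\chi_a+i\sinh(\Gamma\tau)\chi_b$, the inner product in {\bf (iii)} equals
\[
s_0^2\,e^{|\Gamma|(\tau+\tau')}\cosh\big(\Gamma(\tau-\tau')\big)+O(g),
\]
whose main term is real.\eop

\subsection{Two pairs of growing waves}

We now work on $\T^3$, with variables $x\in\T$ and $y\in\T^2$. Choose $K\in L\Z$ with
\[
K\asymp g^{-100},
\]
so that $1/g\asymp K^{0.01}$ and $\epsilon^N\lesssim K^{-10}$. Let $\xi={\rm sgn}(\nu)K$. By~\eqref{Lfix}, the numbers $S_\pm=(\xi Q\mp\mu\kappa)^2/\nu^2-K^2$ are positive and of order $K^2$. We approximate them by sums of two squares, as in~\cite{bc}. Put
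\[
h_\pm=\big\lfloor S_\pm^{1/2}\big\rfloor,\quad h'_\pm=\big\lfloor(S_\pm-h_\pm^2)^{1/2}\big\rfloor,\quad\mathbf k_+=(h_+,h'_+),\quad\mathbf k_-=(h'_-,h_-).
\]
Then $h'_\pm=O(K^{1/2})$ and $|\mathbf k_\pm|^2=S_\pm+O(K^{1/2})$. The frequencies $\omega_\pm=(K^2+|\mathbf k_\pm|^2)^{1/2}$ therefore satisfy
\begin{equation}\label{tune}
\xi Q-\omega_\pm\nu=\pm\mu\kappa+O(K^{-1/2}),\qquad\omega_+-\omega_-=O(1).
\end{equation}
We write $\omega=\omega_+\asymp K$, and introduce the slow time $\tau=t/(2\omega)$ and the final time
\[
T_*:=2\omega|\Gamma|^{-1}\log(4R/\delta)\asymp K^{1.01}.
\]

All our functions will be $2\pi/L$-periodic in $x$ and will depend on $y$ only through $\psi_\pm=\mathbf k_\pm\cdot y$. By uniqueness, \eqref{eq} preserves this class. The space $H^2_\psi(\T^2)$ is an algebra of bounded functions. We use the norms
\[
\|v\|:=\|v\|_{L^2_xH^2_\psi},\qquad\|v\|_\infty:=\|v\|_{L^\infty_xH^2_\psi},\qquad\|v\|_*:=\|\partial_{t,x,y}v\|.
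\]
Since $\mathbf k_+$ and $\mathbf k_-$ are almost orthogonal, every nonzero vector in the lattice they generate has length $\gtrsim K$. For $v$ with zero mean in $y$, this and Agmon's inequality in $x$ give
\begin{equation}\label{emb}
\|v\|\lesssim K^{-1}\|v\|_*,\qquad\|v\|_\infty\lesssim K^{-1/2}\|v\|_*.
\end{equation}

The phase of the pump will be a smooth function $\phi:[0,T]\to\R^2$, with $T\le T_*$ and $\phi(0)=0$. We assume that its frequency drift $\sigma:=\dot\phi-\Omega^\epsilon$ satisfies
\begin{equation}\label{drift}
|\sigma|\le K^{-1.4},\qquad|\dot\sigma|\lesssim K^{-2}.
\end{equation}
Put
\[
\theta=qx-\phi(t),\qquad\vartheta=J\cdot\theta,\qquad\beta=2\omega J\cdot\sigma,\qquad\Lc=\Box+M(\theta).
\]
The envelopes of the two pairs are $B^\pm=B^0\pm B^1$, where
\begin{equation}\label{B}
B^0(\tau)=\frac\delta4e^{-i\lambda\tau}\chi,\qquad\partial_\tau B^1=-i\Hh B^1+i\beta PB^0,\qquad B^1(0)=0.
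\end{equation}
By~\eqref{drift}, $\beta=O(K^{-0.4})$ and $\partial_\tau\beta=O(1)$. By Proposition~\ref{hill}, in every Sobolev norm $B^1=O(K^{-0.39})$, and $B^\pm$ and its first two $\tau$-derivatives are bounded.

The vector $\varpi=\Omega^\epsilon-(\nu/Q)q$ is orthogonal to $J$ and bounded away from zero, so $|\varpi\cdot j|\gtrsim1$ for all $j\in\Z^2\setminus\Z J$. The right hand side of
\[
2i\varpi\cdot\partial_\theta C^\pm=-\big(M(\theta)-\M(\vartheta)\big)B^\pm(\tau,\pm\vartheta)
\]
has no harmonics in $\Z J$. Hence this equation has a solution $C^\pm(\tau,\theta)$ with the same bounds as $B^\pm$. With $\Phi_\pm=\xi x+\psi_\pm-\omega_\pm t$, we define
\begin{equation}\label{vapp}
\va:=\frac1\omega\sum_\pm\Re\Big[e^{i\Phi_\pm}\Big(B^\pm(\tau,\pm\vartheta)+\frac1\omega C^\pm(\tau,\theta)\Big)\Big].
\end{equation}

\begin{lemma}\label{resid}
Under~\eqref{drift}, $\|\va\|_\infty\lesssim K^{-1}$ and $\|\Lc\va\|\lesssim K^{-1.5}$.
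\end{lemma}

\pf The first bound is clear. The phases $\Phi_\pm$ are null, so $\Lc$ acts on the amplitude of $e^{i\Phi_\pm}$, regarded as a function of $(t,\theta)$, as
\[
-2i\omega_\pm\partial_t+2i\omega_\pm\sigma\cdot\partial_\theta+2i(\omega_\pm\Omega^\epsilon-\xi q)\cdot\partial_\theta+(\partial_t-\dot\phi\cdot\partial_\theta)^2-(q\cdot\partial_\theta)^2+M.
\]
On functions of $\vartheta$ we have $\partial_\theta=iJP$. By~\eqref{tune} and~\eqref{drift}, the operator acts on them as
\[
-i\partial_\tau-\beta P\pm2\mu\kappa P+\mu P^2+M,
\]
with an error $O(K^{-1/2})$ on our envelopes. The reflection $\vartheta\mapsto-\vartheta$ reverses $P$ and preserves $\M$. So $B^\pm(\tau,\pm\vartheta)$ is sent to
\[
\big[(-i\partial_\tau+\Hh\mp\beta P)B^\pm\big](\pm\vartheta)+(M-\M)B^\pm(\pm\vartheta)+O(K^{-1/2}).
\]
By~\eqref{B}, the square bracket is $-\beta PB^1=O(K^{-0.79})$. Since $\omega_\pm\Omega^\epsilon-\xi q=\omega\varpi+O(1)$, the corrector $\omega^{-1}C^\pm$ is sent to $2i\varpi\cdot\partial_\theta C^\pm+O(K^{-1})$, which cancels the second term.\eop

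\begin{lemma}\label{energy}
Assume~\eqref{drift}. If $w$ has zero mean in $y$ and zero initial data, then $\|w(t)\|_*\lesssim\int_0^t\|\Lc w\|\,dt'$ on $[0,T]$.
\end{lemma}

\pf Derivatives in $\psi$ commute with $\Lc$, so it suffices to prove the estimate with $L^2_\psi$ in place of $H^2_\psi$. Split $M=M^{\rm s}+M^{\rm a}$, where $M^{\rm s}$ contains the entries with $\eta_c=\eta_{c'}$ and is symmetric. The quantity
\[
\mathcal E=\int|\partial_tw|^2+|\nabla w|^2+M^{\rm s}w\cdot w
\]
is comparable to $\|w\|_*^2$, and by~\eqref{emb}
\[
\dot{\mathcal E}=-2\int M^{\rm a}w\cdot\partial_tw+O\big(\|\Lc w\|\,\|w\|_*+K^{-2}\|w\|_*^2\big).
\]
By Lemma~\ref{coupling}{\bf (iii)}, the integral is $O(gK^{-1}\|w\|_*^2)$ apart from finitely many terms $O(\epsilon)\int e^{i\theta_k}w_c\,\partial_tw_{c'}$ and their conjugates. We show that these are time derivatives, up to acceptable errors.

Let $w^\pm=\frac12(w\pm i|\nabla|^{-1}\partial_tw)$. Then $w=w^++w^-$ and
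\[
\partial_tw^\pm=\mp i|\nabla|w^\pm\pm\tfrac i2|\nabla|^{-1}\Box w.
\]
In Fourier series, each exceptional integral is a sum of terms
\[
\mp'\,i|\mathbf n'|\,e^{-i\phi_k}\,\hat w_c^\pm(\mathbf n)\,\hat w_{c'}^{\pm'}(\mathbf n'),\qquad\mathbf n+\mathbf n'+(q_k,0,0)=0,
\]
with two independent signs. Such a term oscillates with frequency $\Omega_k^\epsilon\pm|\mathbf n|\pm'|\mathbf n'|$. In absolute value this is at least $\Omega^\epsilon_k-|q_k|\gtrsim1$ if the signs differ, and $\gtrsim K$ if they agree.

Divide each term by $-i$ times its frequency and sum. By the Cauchy--Schwarz inequality we obtain a quadratic form of size $O(K^{-1}\|w\|_*^2)$, whose time derivative is the given integral plus
\[
O\big(K^{-1}|\sigma|\,\|w\|_*^2+K^{-1}\|\Box w\|\,\|w\|_*\big).
\]
Moreover $\|\Box w\|\lesssim\|\Lc w\|+K^{-1}\|w\|_*$. Correcting $\mathcal E$ by these forms gives $\tilde{\mathcal E}\asymp\|w\|_*^2$ with
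\[
\frac d{dt}\tilde{\mathcal E}\lesssim gK^{-1}\tilde{\mathcal E}+\|\Lc w\|\,\tilde{\mathcal E}^{1/2}.
\]
Since $gK^{-1}T_*\lesssim1$, Gronwall's inequality finishes the proof.\eop

\section{Nonlinear instability of the vacuum}\label{s4}

\begin{theorem}\label{main}
Let $d\ge3$ and let the masses satisfy~\eqref{mass}. Suppose that $r\le4$, or that $n=2$ and $r<\infty$. Then there are an ordinary field $a$ and a ghost $b$ with the following property. For all $0<\delta<R$, equation~\eqref{eq} has a smooth solution on some $[0,T_*]\times\T^d$ such that
\[
\|u(0)\|_E\le\delta,\qquad\sup|u|\le\delta,\qquad\|u_a(T_*)\|_E\ge R,\qquad\|u_b(T_*)\|_E\ge R.
\]
In particular, the vacuum is unstable.
\end{theorem}

\pf It suffices to treat $d=3$, since solutions may be taken independent of the other variables. We keep the notation of Section~\ref{s3}. Write $u=U+v$, where $U=\int u\,dy$. Then $U$ solves the equation of Proposition~\ref{chart} with
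\[
f=G(U)-\int G(U+v)\,dy=-\frac12\int G''(U)[v,v]\,dy+O\big(|v|_{H^2_\psi}^3\big).
\]
Let $(z,\zeta)$ be the coordinates of $(U,\partial_tU)$. We take $\phi(t)=\int_0^t\Omega(I)\,dt'$, define $\va$ with this phase, and put $w=v-\va$.

As initial data we prescribe $z=(\epsilon,\epsilon)$, $\zeta=0$, and $w=\partial_tw=0$. This makes sense because $\phi(0)=\sigma(0)=0$, so the initial data of $\va$ do not depend on the solution.

Let $[0,T]\subset[0,T_*]$ be an interval on which the solution exists and
\begin{equation}\label{boot}
|z_k-\epsilon e^{-i\phi_k}|\le K^{-0.9},\quad\|w\|_*\le K^{-0.4},\quad\|\zeta\|\le K^{-1.25},\quad|\sigma|\le K^{-1.4}.
\end{equation}
We will improve each of these bounds by a power of $K$. They imply $\sup|u|\lesssim\epsilon$. So, for small $\epsilon$, it will follow by continuity that the solution exists and satisfies them on all of $[0,T_*]$.

\smallskip\noindent{\bf Step 1: the pump modes.}
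By~\eqref{vapp} and~\eqref{emb},
\[
\|v\|\lesssim K^{-1},\qquad\|v\|_\infty\lesssim K^{-0.9},\qquad\|f\|_{L^2}\lesssim K^{-2}+\|w\|_\infty\|w\|\lesssim K^{-2}.
\]
Equation~\eqref{zeq} then gives $\dot z_k=-i\dot\phi_kz_k+O(K^{-2})$. Hence $\dot I=O(K^{-2})$, so that~\eqref{drift} holds, and
\[
|z_k-\epsilon e^{-i\phi_k}|\lesssim K^{-2}T_*\lesssim K^{-0.99}.
\]
Consequently
\begin{equation}\label{Uclose}
(U,\partial_tU)=(\U,-\Omega^\epsilon\cdot\partial_\theta\U)(\theta)+O(K^{-0.99})\quad\text{in }X.
\end{equation}

\smallskip\noindent{\bf Step 2: the high frequencies.}
Subtracting the equation for $U$ from~\eqref{eq} and using~\eqref{Uclose}, we find
\[
\|\Lc v\|\lesssim\big(K^{-0.99}+\|v\|_\infty\big)\|v\|\lesssim K^{-1.9}.
\]
Lemmas~\ref{resid} and~\ref{energy} give
\[
\|w\|_*\lesssim K^{-1.5}T_*\lesssim K^{-0.49}.
\]
Thus $\|w\|\lesssim K^{-1.49}$ and $\|w\|_\infty\lesssim K^{-0.99}$. We insert $v=\va+w$ into $f$. Products of different pairs have zero mean in $y$, so in $L^2_x$
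\begin{equation}\label{f1}
f=f_1+O(K^{-2.48}),\qquad f_1:=-\frac1{4\omega^2}\sum_\pm G''(\U(\theta))\big[B^\pm(\pm\vartheta),\overline{B^\pm(\pm\vartheta)}\,\big].
\end{equation}

\smallskip\noindent{\bf Step 3: the normal modes.}
In $f_1$ replace $B^\pm$ by $B^0$, at a cost of $O(K^{-2.39})$. Next replace $G''(\U(Z))$ by its Taylor polynomial of degree $100\rho$, and discard the harmonics of $\chi$ with $|sJ|>201\rho$. By Proposition~\ref{hill}{\bf (ii)} this costs $O(K^{-3})$. Hence
\[
f=\omega^{-2}e^{2\tau\Im\lambda}F_0(qx-\phi)+O(K^{-2.39}),
\]
where $F_0$ is a bounded trigonometric polynomial of degree at most $502\rho$ that does not depend on time.

In~\eqref{zeq} we replace $D\Xi(z,\zeta)^{-1}$ by the Taylor polynomial of degree $100\rho$ of $D\Xi(\cdot,0)^{-1}$, evaluated at $z_k=\epsilon e^{-i\phi_k}$. This changes the operator by $O(K^{-0.99})$. The main forcing term is now a trigonometric polynomial in $\phi$ of degree at most $N$. By equivariance under translations,
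\[
\dot\zeta_\alpha=-i\Lambda_\alpha(I)\zeta_\alpha+\omega^{-2}e^{2\tau\Im\lambda}\sum_{|j|\le N,\ j\cdot q=\ell}\gamma_{\alpha,j}\,e^{-ij\cdot\phi}+\mathcal R'_\alpha,\qquad\|\mathcal R'\|\lesssim K^{-2.39},
\]
with finitely many nonzero constants $\gamma_{\alpha,j}=O(1)$. By Lemma~\ref{nonres}{\bf (i)}, the numbers $D_{\alpha,j}=\Lambda_\alpha(\epsilon^2,\epsilon^2)-j\cdot\Omega^\epsilon$ that correspond to them are bounded away from zero. Therefore
\[
\tilde\zeta_\alpha:=\zeta_\alpha-\omega^{-2}e^{2\tau\Im\lambda}\sum_j\frac{\gamma_{\alpha,j}}{iD_{\alpha,j}}e^{-ij\cdot\phi}
\]
solves $\dot{\tilde\zeta}_\alpha=-i\Lambda_\alpha(I)\tilde\zeta_\alpha$ up to an error of norm $O(K^{-2.39})$. The $\Lambda_\alpha$ are real, so
\[
\|\zeta\|\lesssim K^{-2}+K^{-2.39}T_*\lesssim K^{-1.38}.
\]

\smallskip\noindent{\bf Step 4: the frequency drift.}
Since $|\sigma|\lesssim|I(t)-I(0)|$, the estimates~\eqref{Ieq}, \eqref{Uclose}, and~\eqref{f1} give
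\begin{equation}\label{sig}
|\sigma(t)|\lesssim\sum_k\Big|\int_0^t\!\!\int\eta f_1\cdot\partial_{\theta_k}\U\,dx\,dt'\Big|+K^{-1.47}.
\end{equation}
The tensor $\eta G''=W'''$ is symmetric. Hence, up to $O(K^{-3})$, the integrand equals
\[
-\frac1{4\omega^2}\sum_\pm\eta\,\partial_{\theta_k}M(\theta)\,B^\pm(\pm\vartheta)\cdot\overline{B^\pm(\pm\vartheta)}.
\]
Expand this in a Fourier series in $\theta$. The harmonics with $j\cdot q\ne0$ have zero mean in $x$. Those with $j\cdot q=0$ and $j\ne0$ satisfy $|j\cdot\Omega^\epsilon|\gtrsim1$, and one integration by parts in time bounds their total contribution by
\[
K^{-2}\big(1+T_*(K^{-1}+\sup|\sigma|)\big)\lesssim K^{-1.99}.
\]
Because $\M'$ is odd, the two pairs contribute to the zero harmonic with opposite signs. That harmonic equals
\[
-\frac{J_k}{4\omega^2}\Big(\langle\eta\M'B^+,B^+\rangle-\langle\eta\M'B^-,B^-\rangle\Big)=-\frac{J_k}{\omega^2}\Re\langle\eta\M'B^0,B^1\rangle.
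\]
In particular, the terms quadratic in $B^0$ have cancelled.

We have $[P,\Hh]=-i\M'$, the operator $\eta\Hh$ is self-adjoint, and $\langle\eta PB^0,PB^0\rangle$ is real. From~\eqref{B} it follows that
\[
\frac d{d\tau}\Re\langle\eta PB^0,B^1\rangle=-\Re\langle\eta\M'B^0,B^1\rangle.
\]
As $dt=2\omega\,d\tau$, inequality~\eqref{sig} becomes
\[
K|\sigma|\lesssim|\Re\langle\eta PB^0,B^1\rangle|+K^{-0.47}.
\]
By Duhamel's formula,
\[
\Re\langle\eta PB^0,B^1\rangle(\tau)=\int_0^\tau\beta(\tau')\Im\big\langle\eta PB^0(\tau),e^{-i(\tau-\tau')\Hh}PB^0(\tau')\big\rangle\,d\tau'.
\]
Proposition~\ref{hill}{\bf (iii)} now yields
\[
K|\sigma(\tau)|\lesssim g\int_0^\tau K|\sigma(\tau')|\,d\tau'+K^{-0.47}.
\]
Since $g\tau\lesssim1$, Gronwall's inequality gives $|\sigma|\lesssim K^{-1.47}$. All four bounds in~\eqref{boot} have been improved.

\smallskip\noindent{\bf Step 5: conclusion.}
As $\epsilon\to0$, the energy norms of $U$ and $w$ tend to zero uniformly on $[0,T_*]$, and so does $\sup|u|$. The envelopes satisfy $B^\pm=\frac\delta4e^{-i\lambda_0\tau+|\Gamma|\tau}\chi^0+o(1)$ in every Sobolev norm. Hence~\eqref{vapp} gives
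\[
\|u_c(t)\|_E^2=\frac{\delta^2}8e^{2|\Gamma|\tau}+o(1)\quad\text{for }c=a,b,
\]
while the other components are $o(1)$. Thus $\|u(0)\|_E\to\delta/2$, and both $\|u_a(T_*)\|_E$ and $\|u_b(T_*)\|_E$ tend to $\sqrt2R$. Any sufficiently small $\epsilon$ gives the required solution.\eop

\begin{corollary}\label{iff}
Let $d=3$ and assume~\eqref{mass}. Let $W$ be a polynomial of degree at most four, or of degree at most six if $n=2$. The vacuum is stable if and only if $W$ contains no mixed monomial.
\end{corollary}

\pf If there is a mixed monomial, Theorem~\ref{main} applies. Otherwise the ordinary fields and the ghosts form two independent systems, each with its own conserved energy. By the embedding $H^1\subset L^6$, the difference of these two energies is comparable to $\|u\|_E^2$ near $0$. This proves stability.\eop

\begin{remark}
\normalfont
The theorem compares with the earlier work as follows.
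\begin{description}
\item[(i)] Its hypothesis involves only the lowest order mixed terms of $W$. Self-interactions, however dominant, cannot restore stability, and neither can large masses subject to~\eqref{mass}.
\item[(ii)] It is consistent with the observation in~\cite{dhmv2} that high frequencies are long lived. Our growth rate $|\Gamma|/2\omega$ tends to zero with the wavelength. High frequencies matter because they can carry a large energy while acting very weakly on the pump.
\item[(iii)] Our solutions are also spatially periodic solutions on Minkowski space. They are not localized, so there is no conflict with~\cite{held,klainerman,shatah}.
\end{description}
\end{remark}

\begin{remark}
\normalfont
The initial data are smooth and small in $H^1\times L^2$, but we do not make them small in higher Sobolev norms, and we do not construct a single unbounded trajectory. The proof uses two directions transverse to the pump, so it does not decide the cases $d=1$ and $d=2$. Nor does it cover integer mass ratios, massless fields, derivative couplings, or couplings of order $r\ge5$ among three or more fields.
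\end{remark}

\section{Examples}\label{s5}

In these examples $d\ge3$, $n=2$, and $\eta={\rm diag}(1,-1)$.

\subsection{Monomial couplings}

The potentials
\[
W=W_1(u_1)+W_2(u_2)+\gamma u_1^hu_2^{h'},\qquad\gamma\ne0,\quad h,h'\ge1,\quad h+h'\ge3,
\]
include the polynomial models of~\cite{gross,dhmv2,held}. Here $r=h+h'$. Under~\eqref{mass}, the vacuum is unstable for all smooth self-interactions $W_1,W_2$ that vanish to third order at $0$.

\subsection{A stable mechanical model}

The mechanical system of~\cite{dmv} has potential energy
\[
\tfrac12u_1^2-\tfrac12u_2^2+\gamma\big((u_1^2-u_2^2-1)^2+4u_1^2\big)^{-1/2},
\]
and all its trajectories are bounded. The simulations of the corresponding field theory on a circle in~\cite{dhmv2} showed no instability. The last term of the potential expands as
\[
\gamma\big(1-u_1^2-u_2^2+u_1^4+u_2^4+4u_1^2u_2^2\big)+O(|u|^6).
\]
Thus $m_1^2=1-2\gamma$, $m_2^2=1+2\gamma$, and $r=4$. Condition~\eqref{mass} holds for $0<|\gamma|<3/10$. For these couplings the field theory on $\T^d$ has an unstable vacuum, although all its spatially homogeneous solutions are bounded.

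\subsection{The Pais--Uhlenbeck field}

Consider the fourth order equation
\[
(\Box+m_1^2)(\Box+m_2^2)\varphi+V'(\varphi)=0,\qquad0<m_1<m_2,
\]
with $V=O(\varphi^3)$. The change of unknowns
\[
u_1=\frac{(\Box+m_2^2)\varphi}{m_2^2-m_1^2},\qquad u_2=-\frac{(\Box+m_1^2)\varphi}{m_2^2-m_1^2},\qquad\varphi=u_1+u_2,
\]
turns it into~\eqref{eq} with $W=V(u_1+u_2)/(m_2^2-m_1^2)$. The norm $\|u\|_E$ is equivalent to $\|\varphi\|_E+\|\Box\varphi\|_E$. Every nonzero term in the Taylor series of $V$ produces mixed monomials. Therefore, if $m_2/m_1$ is not an integer, the vacuum is unstable for every nonzero analytic interaction $V$.

\begin{thebibliography}{99}
\bibitem{bc} R.~P. Bambah and S. Chowla, On numbers which can be expressed as a sum of two squares, \emph{Proc. Nat. Inst. Sci. India} {\bf 13} (1947), 101--103.
\bibitem{bambusi} D. Bambusi, Birkhoff normal form for some nonlinear PDEs, \emph{Comm. Math. Phys.} {\bf 234} (2003), 253--285.
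\bibitem{cherry} T.~M. Cherry, On periodic solutions of Hamiltonian systems of differential equations, \emph{Phil. Trans. Roy. Soc. A} {\bf 227} (1928), 137--221.
\bibitem{cjm} J.~M. Cline, S. Jeon, and G.~D. Moore, The phantom menaced: constraints on low-energy effective ghosts, \emph{Phys. Rev. D} {\bf 70} (2004), 043543.
\bibitem{dhmv1} C. Deffayet, A. Held, S. Mukohyama, and A. Vikman, Global and local stability for ghosts coupled to positive energy degrees of freedom, \emph{JCAP} {\bf 11} (2023), 031.
\bibitem{dhmv2} C. Deffayet, A. Held, S. Mukohyama, and A. Vikman, Ghostly interactions in (1+1) dimensional classical field theory, arXiv:2504.11437.
\bibitem{dmv} C. Deffayet, S. Mukohyama, and A. Vikman, Ghosts without runaway instabilities, \emph{Phys. Rev. Lett.} {\bf 128} (2022), 041301.
\bibitem{gross} C. Gross, A. Strumia, D. Teresi, and M. Zirilli, Is negative kinetic energy meta-stable?, arXiv:2007.05541.
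\bibitem{held} A. Held, Global stability of ghostly field theories: classical scattering in $(N+1)$ dimensions, arXiv:2509.18049.
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, second edition, Springer, 1976.
\bibitem{klainerman} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein--Gordon equations in four space-time dimensions, \emph{Comm. Pure Appl. Math.} {\bf 38} (1985), 631--641.
\bibitem{ms} R.~S. MacKay and P.~G. Saffman, Stability of water waves, \emph{Proc. Roy. Soc. A} {\bf 406} (1986), 115--125.
\bibitem{ostro} M. Ostrogradsky, M\'emoire sur les \'equations diff\'erentielles relatives au probl\`eme des isop\'erim\`etres, \emph{M\'em. Acad. St. P\'etersbourg} {\bf VI 4} (1850), 385--517.
\bibitem{pu} A. Pais and G.~E. Uhlenbeck, On field theories with non-localized action, \emph{Phys. Rev.} {\bf 79} (1950), 145--165.
\bibitem{rauch} J. Rauch, \emph{Hyperbolic Partial Differential Equations and Geometric Optics}, Amer. Math. Soc., 2012.
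\bibitem{shatah} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, \emph{Comm. Pure Appl. Math.} {\bf 38} (1985), 685--696.
\bibitem{smilga} A.~V. Smilga, Benign vs. malicious ghosts in higher-derivative theories, \emph{Nucl. Phys. B} {\bf 706} (2005), 598--614.
\bibitem{sogge} C.~D. Sogge, \emph{Lectures on Non-Linear Wave Equations}, second edition, International Press, 2008.
\bibitem{woodard} R.~P. Woodard, Ostrogradsky's theorem on Hamiltonian instability, \emph{Scholarpedia} {\bf 10} (2015), 32243.
\bibitem{wysong} J. Wysong, S. Overvaag, H. Lim, and J.-H. Kimn, Metastability landscapes in nonlinear ghost-normal scalar fields, arXiv:2604.25635.
\end{thebibliography}

\end{document}
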